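\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\av}[1]{\left<#1\right>}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Manifestation of anticommuting variables in fixed networks of quantum dots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andreev proposed to reveal anticommuting coordinates through the coherent oscillations of one electron between two quantum dots. A qubit reproduces these oscillations. We show that six such double dots, shared among five stations in a fixed and known network, give correlations that no qubits or bosons in the same network can reproduce. A combination $S$ of four correlators obeys the sharp inequality $S\le2$ for all systems composed by the ordinary tensor product, in any dimension and with any shared randomness. Electrons give $S=2\sqrt2$. The previously known separation of fermionic from bosonic correlations required a hidden rewiring of the network and had no proven tolerance to noise. We also find all networks of two-party sources in which a separation exists, and we show that imitating one round of fermionic communication can require a number of bosonic rounds proportional to the size of the network. An experiment with one pulse and one charge measurement per station is suggested.
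\end{abstract}

\section{Introduction}

In 1952 Wick, Wightman, and Wigner \cite{www} excluded coherent superpositions of even and odd numbers of fermions by a superselection rule. Andreev \cite{andreev} questioned this rule. He considered one electron tunneling between two quantum dots, treated the second dot as an environment, and obtained for the first a Hamiltonian containing the term
\begin{equation}
\eta a+\eta^*a^\dagger , \label{eta}
\end{equation}
with a spinor field $\eta$. He identified $a^\dagger$ with an anticommuting coordinate, and proposed a two-pulse interference experiment as a proof that such coordinates are real. Related experiments, with a many-fermion reference system, were analyzed by Dowling et al.\ \cite{dowling}.

One electron in two dots is a two-level system, however, and a spin gives the same fringes. The property that defines the new coordinates, their anticommutation with one another, is not tested. To test it in the sense of Bell, one needs observed probabilities that no system without anticommuting variables can produce, whatever its states and measurements.

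The first probabilities of this kind were found recently by Moradi Kalarde et al.\ \cite{mk}. In their scheme a referee connects three stations in one of five ways and conceals the choice. Their proof applies to exact probabilities; as they point out, it is not robust to noise and gives no Bell inequality. They also conjecture that the number of rounds of bosonic communication needed to imitate one fermionic round can grow with the size of the network. The concealment is essential to their scheme, because on a known loop fermions and qubits give the same correlations \cite{mk,wk}. The subsequent work \cite{self} asks whether any fixed network can single out the fermionic realization, and whether noise can be tolerated.

Below we obtain three results. First, in a fixed network of five stations, bosonic systems obey an inequality of the Clauser--Horne--Shimony--Holt (CHSH) form \cite{chsh} with the \emph{classical} bound 2, although their sources may be arbitrarily entangled. Six of Andreev's double dots reach $2\sqrt2$. Second, in a stretched version of this network with $N$ stations, bosons need more than $N/12$ rounds of communication to violate the inequality at all. This establishes the growth conjectured in \cite{mk}, with the largest possible order in $N$. Third, fermions and bosons differ in a network of two-party sources if and only if its graph can be reduced to $K_{2,3}$ or $K_4$ by deleting vertices and contracting edges.

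The geometry we use, three paths meeting at a point, is the one by which Levin and Wen \cite{lw} define statistics through hopping operators. Guaita \cite{guaita} showed that local qubit encodings of fermions on two overlapping cycles require deep circuits, and related results are known for mixed states with a fermionic loop symmetry \cite{lly,lessa}. These works assume that the qubit operators obey the fermionic operator relations. Here only the observed probabilities are used. Independent sources were employed in a similar way to test real quantum theory \cite{real}.

As in \cite{mk}, independence of the sources is an assumption that cannot be dropped: bosons sharing a suitable global entangled state do imitate fermions \cite{bk,mk}. Our results concern the anticommutation of the variables. They do not decide whether these variables should be regarded as dimensions of space-time, and they involve no violation of the superselection rule.

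\section{Realization of the value $S=2\sqrt2$}

A network is a finite simple graph $G$. Each vertex is a station, and each edge is a source that sends one system to each of its ends. Every station then receives a setting and returns an outcome, both from finite sets, without communicating. All sources and stations may depend on a common random variable $\lambda$, which is independent of the settings. For given $\lambda$ the sources are independent.

In a \emph{bosonic model} the systems have arbitrary separable Hilbert spaces, the state is the tensor product of the source states, and a station may make any joint measurement on its systems. This covers qubits, bosonic modes, and distinguishable particles. In a \emph{fermionic model} each system consists of finitely many fermionic modes, each source state commutes with the total parity of that source, and the measurement operators are even in the Fermi operators of their station. Let $\cB(G)$ and $\cF(G)$ be the closures of the corresponding sets of conditional probabilities. A qubit can be stored in two modes containing one fermion, so $\cB(G)\subset\cF(G)$.

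Consider the graph $K_{2,3}$. It has stations $A,B,C_0,C_1,C_2$, and six sources which join each $C_j$ to $A$ and to $B$. Stations $A$ and $B$ have settings $x,y\in\{0,1\}$, and the $C_j$ have no settings. All outcomes are $\pm1$. Put
\begin{equation}
S=\av{A_0(B_0+B_1)C_0C_2}+\av{A_1(B_0-B_1)C_1C_2}. \label{S}
\end{equation}
We show first that \emph{six electrons give $S=2\sqrt2$}.

Let each source be a double dot with one spin-polarized electron in the state $2^{-1/2}(a^\dagger+b^\dagger)\ket0$. Introduce one Majorana operator at each end, $\gamma=a+a^\dagger$ and $\gamma'=i(b^\dagger-b)$. The operator
\begin{equation}
i\gamma\gamma'=a^\dagger b+b^\dagger a+ab+b^\dagger a^\dagger \label{source}
\end{equation}
equals 1 on this state. We call it the source operator. Write the source operators of the edges $AC_j$ and $C_jB$ as $i\alpha_j\alpha_j'$ and $i\beta_j'\beta_j$, where $\alpha_j$ belongs to $A$, $\beta_j$ to $B$, and the primed operators to $C_j$. The stations measure
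\begin{equation}
A_x=i\alpha_x\alpha_2,\qquad
B_y=i\beta_2\,\frac{\beta_0+(-1)^y\beta_1}{\sqrt2},\qquad
C_j=i\alpha_j'\beta_j'. \label{obs}
\end{equation}
These operators are even and Hermitian, and their squares equal 1. For $B_y$ this is true because $\beta_0$ and $\beta_1$, which come from independent sources, anticommute.

Reordering the factors gives
\[
(i\alpha_j\alpha_j')(i\beta_j'\beta_j)=i\alpha_j\beta_j\,C_j,\qquad
(i\alpha_x\beta_x)(i\alpha_2\beta_2)=A_x\,i\beta_2\beta_x .
\]
Since $B_0+(-1)^xB_1=\sqrt2\,i\beta_2\beta_x$, we obtain the operator identity
\begin{equation}
A_x\,[B_0+(-1)^xB_1]\,C_xC_2=\sqrt2\prod_{j=x,2}(i\alpha_j\alpha_j')(i\beta_j'\beta_j). \label{loop}
\end{equation}
Each term of (\ref{S}) therefore equals $\sqrt2$. No fermionic model gives more, by Tsirelson's bound \cite{ts} applied to the operators $A_xC_xC_2$ and $B_y$.

\section{The bound for bosonic systems}

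We now prove that \emph{every bosonic model on $K_{2,3}$ satisfies}
\begin{equation}
S\le2. \label{main}
\end{equation}
The bound is attained when all outcomes equal 1. The idea of the proof is that the paths through $C_0$ and $C_1$ can be replaced by classical random variables, after which the single bit produced by $C_2$ is not enough for a violation.

Since $S$ is linear in the probabilities, we may fix $\lambda$. We may take each source to be pure, by giving a purifying system to one of its ends, and of finite Schmidt rank, by continuity. Its state is then $\sum_m\sqrt{p_m}\ket{mm}$ with all $p_m>0$. We compress the measurements to the supports of these states. A measurement with outcomes $\pm1$ is described by a Hermitian operator $X$ with operator norm $\|X\|\le1$. From now on an \emph{observable} means such an operator.

On the real space of Hermitian operators of one system introduce the scalar product
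\begin{equation}
(X,Y)=\Tr\big(\rho^{1/2}X\rho^{1/2}Y\big),\qquad |X|=(X,X)^{1/2}, \label{sp}
\end{equation}
where $\rho={\rm diag}(p_m)$. It is real, symmetric, and positive definite. For several systems of a station we use the product of their matrices $\rho$. The resulting Euclidean space is the real tensor product of the separate spaces. The average over a source is
\begin{equation}
\av{X\otimes Y}=(X^T,Y), \label{pair}
\end{equation}
and transposition in the Schmidt basis preserves (\ref{sp}). By the Cauchy--Schwarz inequality $|X|^2\le\Tr\rho X^2$, so that
\begin{equation}
|X|\le\|X\| . \label{norm}
\end{equation}
If $T$ is an observable on $H\otimes K$ and $Y$ is Hermitian on $H$, put
\[
T[Y]=\Tr_H\big(\rho^{1/2}Y\rho^{1/2}\,T\big).
\]
This is a Hermitian operator on $K$. Its average in a unit vector $\psi$ is $(Y,\av{\psi|T|\psi})$, and hence by (\ref{norm})
\begin{equation}
\|T[Y]\|\le|Y| . \label{slice}
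\end{equation}

The main step is the following decomposition. \emph{Let $e_\mu$ be a basis of Hermitian operators on $H$, orthonormal for (\ref{sp}). Let $T$ be an observable on $H\otimes K$, and let $w_\mu$ be vectors of a Euclidean space with $\sum_\mu|w_\mu|^2\le1$. Then there exist vectors $v_k$ of that space and operators $M_k$ on $K$ such that}
\begin{equation}
\sum_\mu w_\mu\otimes T[e_\mu]=\sum_kv_k\otimes M_k,\qquad
|v_k|\le1,\quad M_k\ge0,\quad\sum_kM_k=1. \label{dec}
\end{equation}

The statement is invariant under orthogonal changes of the basis, so it suffices to prove it for one basis. Let $E_\mu$ run over the matrices
\[
|m\rangle\langle m|,\qquad
\frac{|m\rangle\langle n|+|n\rangle\langle m|}{\sqrt2},\qquad
\frac{i|m\rangle\langle n|-i|n\rangle\langle m|}{\sqrt2}\qquad(m<n),
\]
and take $e_\mu=(p_mp_n)^{-1/4}E_\mu$, with $n=m$ in the first case. Put $u_\mu=\Tr_H(E_\mu T\rho^{1/2})$. Then $T\rho^{1/2}=\sum_\mu E_\mu\otimes u_\mu$, and therefore
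\begin{equation}
\sum_\mu u_\mu^\dagger u_\mu=\Tr_H\big(\rho^{1/2}T^2\rho^{1/2}\big)\le1. \label{bessel}
\end{equation}
From $\rho^{1/2}E_\mu+E_\mu\rho^{1/2}=(\sqrt{p_m}+\sqrt{p_n})E_\mu$ and $\rho^{1/2}e_\mu\rho^{1/2}=(p_mp_n)^{1/4}E_\mu$ we find
\begin{equation}
T[e_\mu]=\kappa_\mu\,\frac{u_\mu+u_\mu^\dagger}2,\qquad
\kappa_\mu=\frac{2(p_mp_n)^{1/4}}{\sqrt{p_m}+\sqrt{p_n}}\le1 .
\end{equation}
For each $\mu$ with $w_\mu\ne0$ define
\begin{equation}
M_{\mu\pm}=\tfrac14\big(|w_\mu|\pm u_\mu\big)^\dagger\big(|w_\mu|\pm u_\mu\big),\qquad
v_{\mu\pm}=\pm\kappa_\mu\frac{w_\mu}{|w_\mu|}. \label{povm}
\end{equation}
We have $M_{\mu+}-M_{\mu-}=|w_\mu|(u_\mu+u_\mu^\dagger)/2$, which gives the first equality in (\ref{dec}). By (\ref{bessel}),
\[
\sum_{\mu,\pm}M_{\mu\pm}\le\tfrac12\sum_\mu\big(|w_\mu|^2+u_\mu^\dagger u_\mu\big)\le1 .
\]
Adding the operator $1-\sum M_{\mu\pm}$ with the vector $v=0$ completes the proof of (\ref{dec}).

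Return to (\ref{S}). The term containing $A_x$ does not involve the outcome of $C_{1-x}$. In this term we may average $A_x$ over the system it receives from the source $AC_{1-x}$. The result is an observable on two systems,
\[
\bar A_x=\sum_\mu w^x_\mu\otimes e_\mu ,
\]
where $w^x_\mu$ acts on the system from $AC_2$ and $e_\mu$ on the system from $AC_x$. By (\ref{norm}), $\sum_\mu|w_\mu^x|^2\le1$. Next average the product $\bar A_xC_x$ over the source $AC_x$. By (\ref{pair}) and (\ref{dec}) this gives
\begin{equation}
\sum_\mu w_\mu^x\otimes C_x[e_\mu^T]=\sum_kv_k^x\otimes M_k^x ,
\end{equation}
where $\{M^x_k\}$ is a measurement on the system that $C_x$ receives from the source $C_xB$.

The measurements $\{M_k^0\}$ and $\{M_l^1\}$ act on different tensor factors, so both can be made together. Let $P_{kl}$ be the probability of the result $k,l$. Let $b_y^{kl}$ be the average of $B_y$ over the corresponding conditional state of the two systems that $B$ receives from $C_0B$ and $C_1B$. It is an observable on the third system of $B$, so $|b_y^{kl}|\le1$. We insert $\sum_lM^1_l=1$ in the first term of (\ref{S}) and $\sum_kM^0_k=1$ in the second, and apply (\ref{pair}) to the two remaining sources. This gives
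\begin{equation}
S=\sum_{k,l}P_{kl}\,\Big(C_2^T,\;v_k^0\otimes(b_0^{kl}+b_1^{kl})+v_l^1\otimes(b_0^{kl}-b_1^{kl})\Big). \label{final}
\end{equation}
For any real vectors of length at most 1,
\begin{equation}
\big|v^0\otimes(b_0+b_1)+v^1\otimes(b_0-b_1)\big|\le2 . \label{two}
\end{equation}
Indeed, the left side is convex in each vector, so it suffices to consider unit vectors. Then $b_0+b_1$ and $b_0-b_1$ are orthogonal, and their squared lengths add up to 4. Since $|C_2^T|\le1$, Eqs.\ (\ref{final}) and (\ref{two}) prove (\ref{main}).

For the fermionic observables (\ref{obs}), the analogues of (\ref{povm}) are $(1\pm\beta_0')/2$ and $(1\pm\beta_1')/2$. These are projectors on superpositions of an empty and an occupied dot, the states discussed in \cite{andreev}. They belong to different stations but do not commute, so the joint probabilities $P_{kl}$ are not defined. This is where the proof fails for electrons.

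\section{Networks with communication}

Replace the three paths of $K_{2,3}$ by paths of $L\ge2$ edges. The network has $N=3L-1$ stations. Define $S$ by (\ref{S}), where $C_j$ now means the product of the outcomes of all interior stations of path $j$. The stations start in a product state and share $\lambda$. In one round each may perform any local operation and send arbitrary systems to its neighbors. As in \cite{mk}, the settings are supplied after the communication. We show that \emph{fermions reach $S=2\sqrt2$ in one round, whereas bosons obey $S\le2$ after any number $r<L/4$ of rounds}.

One round suffices to distribute the state of Section 2 over every edge. Each interior station measures $i$ times the product of its two Majorana operators, taken in order from $A$ to $B$. The product of the source operators along path $j$ is again $i\alpha_j\beta_jC_j$, and so $S=2\sqrt2$.

For bosons, divide the stations into five regions. The regions $R_A$ and $R_B$ consist of the stations within distance $r$ of $A$ and of $B$, and $R_j$ is the rest of path $j$. The distance from $R_A$ to $R_B$ is $L-2r>2r$, and the distance between different $R_j$ is $2r+2$. A ball of radius $r$ therefore meets either one region, or two regions that are adjacent in $K_{2,3}$.

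Label the operation made by station $w$ after round $t$, where $0\le t\le r$, by the set of regions within distance $r-t$ of $w$. If one operation passes a system to another, its label contains the label of the receiver. Hence the operations labelled by a given pair of regions receive systems only from one another. Together they form an independent source for that pair. The operations labelled by a single region form a local operation of that region, and they include its final measurements. We have thus obtained a bosonic model on $K_{2,3}$.

It remains to define the outcomes of the regions. The region $R_j$ returns the product of its outcomes. The region $R_A$ returns $A_x$ multiplied by the outcomes of its other stations on paths $x$ and 2. In $R_B$, let $D_j$ be the product of the outcomes of the stations other than $B$ on path $j$, and put
\begin{equation}
B_y'=\tfrac12D_2\big[D_0(B_0+B_1)+(-1)^yD_1(B_0-B_1)\big].
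\end{equation}
For any values of the $D_j$ this is one of $\pm B_0,\pm B_1$. The region can therefore measure it by reading the $D_j$ first. Moreover,
\[
B_0'+(-1)^xB_1'=D_xD_2\,[B_0+(-1)^xB_1].
\]
The five regions thus have the same value of $S$ as the original network, and (\ref{main}) applies.

Each of the four correlators in $S$ changes by at most twice the total variation distance between distributions. With fewer than $L/4$ rounds, bosons therefore miss the fermionic distribution by at least $(\sqrt2-1)/4>0.1$ for some settings, however large $L$ is. The order in $L$ cannot be improved. In the fermionic model the interior outcomes are independent random signs, and conditionally on them $A$ and $B$ measure a Bell pair of qubits. Bosons can take the signs from $\lambda$ and distribute the pair in $\lceil L/2\rceil$ rounds.

\section{Four stations}

A second inequality is needed to treat general networks. Consider the complete graph $K_4$ with stations $A,B,C_0,C_1$. Each station now has two settings, with observables $A_x$, $B_y$, and $C_j,C_j'$. Put
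\begin{align}
S'&=\av{A_0C_0(B_0+B_1)}+\av{A_1C_1(B_0-B_1)},\nonumber\\
S''&=\av{A_0C_0(B_0+B_1)}+\av{A_0C_0'C_1'(B_0-B_1)}.
\end{align}
We show that \emph{fermions give $S'+S''=4\sqrt2\approx5.66$, whereas every bosonic model satisfies}
\begin{equation}
S'+S''\le11/2. \label{k4}
\end{equation}
We do not claim that this constant is the best possible.

At $A$ and at $B$, label the edge to $C_j$ by $j$ and the edge $AB$ by 2. For fermions use the sources of Section 2, with $A_x$ and $B_y$ from (\ref{obs}). The three different terms in $S'$ and $S''$ correspond to the cycles $AC_0B$, $AC_1B$, and $AC_0C_1B$. Let each of $C_j,C_j'$ be $\pm i$ times the product of the two Majorana operators of that station on the corresponding cycle. Each term is then $\pm\sqrt2$ times the product of the source operators around its cycle. The signs of $C_0$, $C_1$, and $C_1'$ can be chosen to make all three terms positive.

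For bosons use the Euclidean spaces of Section 3, with mutually transposed orthonormal bases at the two ends of each edge. By (\ref{pair}), averaging over a source is then summation over a common index. Put $U_x=[B_0+(-1)^xB_1]/\sqrt2$, so that $|U_0|^2+|U_1|^2\le2$. Let $F_0,F_1,F_2$ be the vectors in the space of $B$ for which
\[
\av{A_0C_0X}=(F_0,X),\quad\av{A_1C_1X}=(F_1,X),\quad\av{A_0C_0'C_1'X}=(F_2,X)
\]
for all Hermitian $X$ at $B$. In coordinates they are products of real matrices,
\begin{equation}
F_0=A_0K_0,\qquad F_1=A_1K_1,\qquad F_2=A_0K_2 .
\end{equation}
The rows of $A_x$ refer to the edge $AB$, and its columns to the other two edges at $A$. The matrices $K_0,K_1,K_2$ represent the observables $C_0\otimes1$, $1\otimes C_1$, $C_0'\otimes C_1'$ averaged over the source $C_0C_1$. Their rows refer to the edges leading to $A$, and their columns to the edges leading to $B$. By (\ref{norm}) all these matrices have Frobenius norm at most 1. Hence $\delta_j=1-|F_j|^2\ge0$.

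Write $S'=\sqrt2(2-\epsilon')$ and $S''=\sqrt2(2-\epsilon'')$, and put $d_j=|F_j-U_1|$ for $j=1,2$. From $2(F_0,U_0)\le|F_0|^2+|U_0|^2$ and $2(F_j,U_1)=|F_j|^2+|U_1|^2-d_j^2$ we get
\begin{equation}
d_1^2\le2\epsilon',\qquad\delta_0+\delta_2+d_2^2\le2\epsilon''. \label{def}
\end{equation}
Suppose that $\epsilon'+\epsilon''\le1/8$. Then $\delta_0,\delta_2\le1/4$. We shall derive a contradiction.

Let $s_1\ge s_2$ be the two largest singular values of the matrix $A_0$, with $s_2=0$ if there is only one. Then $s_1^2+s_2^2\le1$. Let $\phi$ be a unit right singular vector for $s_1$. For $j=0,2$ we have the orthogonal decomposition
\begin{equation}
F_j=h\otimes k_j+Q_j,\qquad h=A_0\phi,\quad k_j=K_j^T\phi,\quad Q_j=A_0(1-\phi\phi^T)K_j .
\end{equation}
Here $|h\otimes k_j|=s_1|k_j|$ and $q_j\equiv|Q_j|\le s_2(1-|k_j|^2)^{1/2}$. It follows that $q_j\le1/\sqrt2$ and, by the Cauchy--Schwarz inequality, that $|h\otimes k_j|+q_j\le1$. Consequently $\delta_j\ge2q_j(1-q_j)$. For $1/2\le q_j\le1/\sqrt2$ the right side is at least $\sqrt2-1>1/4$. Thus $q_j<1/2$, and
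\begin{equation}
q_j\le\delta_j\qquad(j=0,2). \label{q}
\end{equation}

By (\ref{slice}), and because full transposition preserves the operator norm, $h$ and $k_j$ represent observables at $B$. The observable $h$ acts on system 2, $k_2$ acts on systems 0 and 1, and $k_0$ acts on system 0 alone. Let $E$ be the operation of averaging over system 0 and replacing it by the identity. It is an orthogonal projection for (\ref{sp}), and it maps observables to observables. The observables $f=h\otimes k_0$ and $g=h\otimes Ek_2$ commute. By (\ref{pair}), $(f,B_0+B_1)+(g,B_0-B_1)$ is a CHSH expression with commuting observables on one side, so it is at most 2. That is,
\begin{equation}
(f,U_0)+(g,U_1)\le\sqrt2. \label{fg}
\end{equation}

Finally, $EF_1=F_1$, since $F_1$ does not involve the outcome of $C_0$. Hence $|(1-E)U_1|\le d_1$ and $|(1-E)F_2|\le d_1+d_2$. We substitute $F_0=f+Q_0$ and $F_2=g+EQ_2+(1-E)F_2$ into $2-\epsilon''=(F_0,U_0)+(F_2,U_1)$. Using (\ref{def}), (\ref{q}), (\ref{fg}), and $|U_x|\le\sqrt2$, we obtain
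\begin{align*}
2-\epsilon''&\le\sqrt2+\sqrt2(\delta_0+\delta_2)+d_1(d_1+d_2)\\
&\le\sqrt2+\sqrt2(\delta_0+\delta_2+d_2^2)+\tfrac32d_1^2\\
&\le\sqrt2+2\sqrt2\,\epsilon''+3\epsilon' .
\end{align*}
Thus $2-\sqrt2\le4(\epsilon'+\epsilon'')\le1/2$, which is false. Therefore $S'+S''<\sqrt2\,(4-1/8)<11/2$.

\section{Networks of arbitrary form}

An \emph{induced minor} of $G$ is a graph obtained from it by deleting vertices and contracting edges. We call $G$ a \emph{ring graph} if it can be built from isolated vertices by two operations: (i) attaching a new vertex by a single edge, and (ii) joining the two ends of an existing edge by a path of new vertices. This class is known in graph theory \cite{ring}. It contains trees, single loops, and ladders. We prove that \emph{the following statements are equivalent:}
\begin{enumerate}
\item[(a)] $\cF(G)=\cB(G)$;
\item[(b)] \emph{neither $K_{2,3}$ nor $K_4$ is an induced minor of $G$;}
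\item[(c)] \emph{$G$ is a ring graph.}
\end{enumerate}

\emph{From (a) to (b).} By Sections 2, 3, and 5, it suffices to show that (a) survives deletion and contraction. A fermionic model on $G-v$ extends to $G$ with empty sources at $v$. In a bosonic model for this extension, the sources at $v$ only supply local auxiliary systems to its neighbors. Discarding $v$ gives a bosonic model on $G-v$.

For the contraction of an edge $uv$ we use teleportation of fermionic modes (see \cite{tele}). Take a fermionic model on the contracted graph. Deliver each system of the merged station to $u$ or to $v$ along a corresponding edge of $G$. For each Majorana operator $\chi$ of the modes delivered to $v$, let the source $uv$ supply a pair with $i\zeta\xi=1$, where $\zeta$ is at $v$ and $\xi$ is at $u$. Station $v$ measures all the operators $i\chi\zeta$ and returns the list of signs $t$. Station $u$ receives the setting of the merged station together with a list of signs $t'$. It makes the measurement of the merged station, with each $\chi$ replaced by $t'\xi$.

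Averaging over one pair turns $(1+ti\chi\zeta)/2$ into $1/2$, and turns $(1+ti\chi\zeta)\,t\xi/2$ into $\chi/2$. Setting $t'=t$ and summing over $t$ therefore recovers the original probabilities. In a bosonic model on $G$, the merged station can carry out this same operation by measuring $v$ first and using the result as the setting of $u$. Parallel sources are combined into one. The operation is linear in the probabilities, so it also applies to limits of bosonic models. Thus (a) holds for the contracted graph.

\emph{From (b) to (c).} We include the short argument; compare \cite{ring}. It suffices to build each 2-connected block $J$ by operation (ii), starting from any prescribed edge, since the blocks can then be attached one after another. Let $H$ be a maximal induced subgraph of $J$ that can be built in this way. Suppose $H\ne J$, and let $D$ be a component of $J-H$. It has at least two neighbors in $H$.

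Suppose two of these neighbors, $u$ and $v$, are not adjacent. Then $H$ is 2-connected and contains two internally disjoint paths from $u$ to $v$. Their interiors and $D$ are three disjoint connected sets, each adjacent to both $u$ and $v$. If they lie in three different components of $J-\{u,v\}$, they give the induced minor $K_{2,3}$. Otherwise take a shortest path in $J-\{u,v\}$ between two of the sets, and absorb its interior into one of those two. Merging the third set with $u$ then gives $K_4$.

The neighbors of $D$ are therefore pairwise adjacent. Three of them would give $K_4$ together with $D$, so there are exactly two. A shortest path between them with nonempty interior in $D$ enlarges $H$ by operation (ii) and keeps it induced. This contradicts maximality.

\emph{From (c) to (a).} We use local anticommuting matrices subject to loop constraints, as in the encodings of \cite{bk,setia}. What has to be shown is that independent sources can satisfy the constraints.

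Fix $\lambda$, orient the edges, and order the edges at each station. For a source $e=uv$, the Jordan--Wigner representation identifies its Fock space with $H_u\otimes H_v$. A product $OO'$ of odd operators at the two ends becomes $OP\otimes O'$, where $P$ is the parity on $H_u$. The unitary $W=\exp(-i\pi P/4)$ commutes with even operators and satisfies $WOW^\dagger=iOP$ for odd $O$. Replace the source state $\sigma$ by $W^\dagger\sigma W$ and regard it as bosonic. For operators of definite parity, the bosonic and fermionic averages are then related by
\begin{equation}
\av{O\otimes O'}_{\rm b}=\av{OO'}_{\rm f}\ \ (\text{both even}),\qquad
\av{O\otimes O'}_{\rm b}=i\av{OO'}_{\rm f}\ \ (\text{both odd}). \label{jw}
\end{equation}
Both averages vanish if the parities differ.

Give each station $w$ auxiliary qubits with Hermitian unitary matrices $\Gamma_{w,e}$, one for each incident edge, which anticommute with one another. Represent an annihilation operator $a$ arriving along $e$ by $a\otimes\Gamma_{w,e}$. The anticommutation relations within the station then hold, so each fermionic measurement becomes a valid bosonic one.

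Expand the measurement operators in even monomials, and consider a product of one monomial from each station. In both models its average vanishes unless the two ends of every edge carry factors of equal parity. In that case the set $z$ of edges with odd factors has even degree at each vertex, so it belongs to the binary cycle space of $G$. The fermionic average is $\tau(z)\prod_e\av{OO'}_{\rm f}$, where $\tau(z)$ is the sign produced by regrouping the odd factors by edges. By (\ref{jw}), the bosonic average is the same provided that
\begin{equation}
\av{\Gamma(z)}=(-i)^{|z|}\tau(z),\qquad
\Gamma(z)=\bigotimes_w\prod_{e\in z,\ e\ni w}\Gamma_{w,e}. \label{cond}
\end{equation}

Let $\gamma(z)$ be the same ordered product formed from Majorana operators $\gamma_{w,e}$. In a state with all $i\gamma_{u,e}\gamma_{v,e}=1$, it has the eigenvalue $(-i)^{|z|}\tau(z)$. The operators $\gamma(z)$ and $\Gamma(z)$ have the same multiplication table, because even products at different stations commute. It is therefore enough to make the auxiliary state an eigenvector of $\Gamma(z)$ with this eigenvalue for $z$ in a basis of the cycle space. Since $\Gamma(z)^2$ and $\gamma(z)^2$ are the same scalar, any eigenvalue is correct up to a sign.

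We construct the state along with the graph. Let $X,Y,Z$ be the Pauli matrices. In operation (i), give each end of the new edge a local qubit. Multiply the old matrices at that station by $Z$, and assign $X$ to the new edge. No $\Gamma(z)$ changes, and no cycle is added.

In operation (ii), let the new path join the ends of $e=uv$. Add to the source $e$ a Bell pair with $X\otimes X=Z\otimes Z=1$. At each of $w=u,v$, with $e'$ the new edge there, put
\begin{equation}
\Gamma^{\rm new}_{w,e}=\Gamma_{w,e}\otimes X,\qquad
\Gamma^{\rm new}_{w,e'}=\Gamma_{w,e}\otimes Z ,
\end{equation}
and leave the other matrices unchanged. They still anticommute. Give each new station a qubit in an eigenstate of $Y$, and assign $X$ and $Z$ to its two edges. An old $\Gamma(z)$ acquires at most the factor $X\otimes X=1$. The cycle basis gains one element, formed by $e$ and the new path. Its operator is proportional to $Y\otimes Y$ on the Bell pair times $Y$ at each new station, so the state is an eigenvector. The sign of the eigenvalue is corrected, if necessary, by reversing the sign of one matrix at a new station.

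The auxiliary state consists only of Bell pairs on edges of $G$ and of local qubits. This proves (\ref{cond}) within a bosonic model, and hence (a).

In particular, a separation in a fixed network of two-party sources requires at least four stations and at least six sources. The network of Section 2 has the least possible number of sources, and that of Section 5 attains both minima.

\section{Experiments}

The source of Section 2 is the one-electron ground state of a symmetric double dot with Hamiltonian $-V(a^\dagger b+b^\dagger a)$, $V>0$. This is the system of \cite{andreev} at its degeneracy point. Six copies are prepared independently, and the tunneling inside each is then switched off. Stations $A$ and $B$ hold three dots each, and every $C_j$ holds two.

Each observable in (\ref{obs}) has the form $i\chi\xi$. Here $\chi$ is a Majorana operator of one dot, and $\xi$ is a normalized real combination of Majorana operators of other dots in the same station. Let $n$ be the occupation of the first dot, and let $\bar\chi$ be its second Majorana operator, chosen so that $i\chi\bar\chi=2n-1$. Apply the Hamiltonian
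\begin{equation}
H=i\Omega\,\bar\chi\xi \label{pulse}
\end{equation}
for a time $\pi/(4\Omega)$, with $\hbar=1$. The evolution operator is $U=(1+\bar\chi\xi)/\sqrt2$, and
\begin{equation}
U^\dagger(2n-1)U=i\chi\xi .
\end{equation}
One pulse followed by a charge measurement on one dot thus gives the required outcome. For $\chi=a+a^\dagger$, the Hamiltonian (\ref{pulse}) equals $\eta a+a^\dagger\eta$ with $\eta=-\Omega\xi$. It has the form (\ref{eta}), but the spinor field is now an anticommuting operator supplied by the other sources.

The pulse requires tunneling and pairing amplitudes of equal magnitude. Such couplings have been proposed and realized for dots joined through a superconductor \cite{lf,dvir}. The pairing terms need a phase reference common to the stations. A classical phase is allowed in (\ref{main}) as part of $\lambda$. That the reference supplies no additional entanglement between the stations is part of the assumption of independent sources.

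Imperfections are easily included, because (\ref{loop}) is an operator identity. Let the average of each source operator (\ref{source}) be $v$, as a result of dephasing, loss of the electron, or any other noise acting independently on the sources. Let each station report the wrong sign independently with probability $p$. Each term of $S$ involves four sources and four stations, so
\begin{equation}
S=2\sqrt2\,\big[v(1-2p)\big]^4 .
\end{equation}
No runs are discarded. The inequality (\ref{main}) is violated when
\begin{equation}
v(1-2p)>2^{-1/8}\approx0.917 .
\end{equation}
Such a violation would exclude every description of the six independent sources by qubits or bosons, including one in which each dot is an ordinary two-level system driven by a numerical field $\eta$.

\end{document}
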